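\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\fe}{\mathfrak e}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Damanik-Killip theorem with gaps]{The Damanik-Killip theorem in the presence of spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a half line discrete Schr\"odinger operator has only finitely many spectral points outside the bands of some periodic Schr\"odinger operator, and let $g$ be the number of gaps between these bands. I show that there is no singular continuous spectrum and that there are at most $g$ embedded eigenvalues. For $g=0$, this is the theorem of Damanik and Killip. The bound is attained for every $g$, so embedded eigenvalues can coexist with a finite discrete spectrum as soon as there is a gap. The upper bound extends to all finite gap Jacobi matrices. Its proof rests on a factorization of Hankel determinants over the bands.
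\end{abstract}
\maketitle

\section{Introduction}
This paper is about the equation
\begin{equation}\label{se}
u(n+1)+u(n-1)+V(n)u(n)=Eu(n),
\end{equation}
with a bounded real potential $V$, and about the operator $H$ on $\ell_2(\mathbb N)$ that it generates under the boundary condition $u(0)=0$.

Damanik and Killip \cite{DK} discovered that the discrete spectrum of $H$ controls the embedded spectrum: if $\sigma(H)\setminus[-2,2]$ is finite, then $H$ is purely absolutely continuous on $[-2,2]$. There is very little room in this statement. The potentials $\lambda(-1)^n/n$ acquire an $\ell_2$ solution at $E=0$ and infinitely many discrete eigenvalues at the same coupling threshold $|\lambda|=1$ \cite{DHKS,DK}. Later work \cite{DKS,DR} allowed infinitely many discrete eigenvalues, and Remling \cite{Rem}, whose paper is my starting point, showed that an embedded eigenvalue is compatible with discrete eigenvalues at distances $O(e^{-cn^2})$ from $[-2,2]$. He asked which assumptions on the discrete spectrum still rule out embedded singular spectrum.

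All this concerns the free background. Szeg\H o's theorem and the Killip-Simon theorem are also known for periodic and finite gap backgrounds \cite{Wid,CSZ,DKS2,Yud}, but I know of no such version of the Damanik-Killip theorem. So I will vary the background rather than the rate of convergence, and ask:
\textit{If the discrete spectrum is finite and the essential spectrum has gaps, how much singular spectrum can the bands contain?}

A \textit{finite gap set} is a union $\fe=I_0\cup\dots\cup I_g$ of disjoint, nondegenerate compact intervals, called bands. We write $C$ for its logarithmic capacity. The essential spectrum of a periodic operator $H$ is a finite gap set with $C=1$.

\begin{Theorem}\label{T1.1}
Let $\fe$ be a finite gap set with $g$ gaps and $C=1$, and let $V$ be any potential for which $\sigma(H)\setminus\fe$ is finite. Then:\\
(1) $\sigma_{ac}(H)=\fe$ and $\sigma_{sc}(H)=\emptyset$.\\
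(2) There are at most $g$ energies $E\in\fe$ at which \eqref{se} has a nontrivial $\ell_2$ solution. In particular, $H$ has at most $g$ eigenvalues in $\fe$.
\end{Theorem}

It is not assumed that $V$ is close to a periodic potential. For $\fe=[-2,2]$, we recover the Damanik-Killip theorem. If there are gaps, then the eigenvalues permitted by part (2) do occur:

\begin{Theorem}\label{T1.2}
Let $V_0$ have period $p\ge2$, and let $\fe$ be the associated essential spectrum.\\
(1) If $V_0$ lies outside a certain proper algebraic subset of $\mathbb R^p$, then $g=p-1$, and there is a potential $V=V_0+O(1/n)$ such that $\sigma(H)\setminus\fe$ is finite and $H$ has an eigenvalue in the interior of $\fe$.\\
(2) If $V_0=\lambda v$, with $v(1),\dots,v(p)$ distinct and $\lambda$ sufficiently large, then $g=p-1$ and such a $V$ can be found with exactly $g$ eigenvalues in the interior of $\fe$.
\end{Theorem}

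Thus, for a typical periodic background, no condition on the convergence of the discrete eigenvalues can exclude embedded ones. For $p=2$, part (1) covers every nonconstant $V_0$. For larger $p$, I do not know what happens on all of the exceptional set, or whether the bound $g$ is attained for each individual background. Eigenvalues have been embedded into periodic bands before, for example in \cite{JNW,LO}; the point here is that the discrete spectrum stays finite.

Theorem \ref{T1.1} is a special case of a result on bounded Jacobi matrices
\[
(Ju)(n)=a_nu(n+1)+a_{n-1}u(n-1)+b_nu(n),\qquad a_n>0,\quad u(0)=0 .
\]

\begin{Theorem}\label{T1.3}
Let $\fe$ be any finite gap set, with $g$ gaps and capacity $C$. Suppose that $\sigma(J)\setminus\fe$ is finite and that, for some $\kappa,A\in\mathbb R$,
\begin{equation}\label{hyp}
2\sum_{k=1}^n\ln\frac{a_1\cdots a_k}{C^k}=\kappa n+r_n,\qquad r_n=o(n),\quad r_n\le A\ln n+O(1).
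\end{equation}
Then $\sigma_{ac}(J)=\fe$ and $\sigma_{sc}(J)=\emptyset$. The number $N$ of energies in $\fe$ at which the difference equation, taken for $n\ge2$, has a nontrivial $\ell_2$ solution satisfies $N=0$ or $N<g+1+4A$.
\end{Theorem}

Condition \eqref{hyp} does not involve the $b_n$. It is trivially true, with $A=0$, if $a_n\equiv C=1$, and this gives Theorem \ref{T1.1}. It also holds with $A=0$ if the $a_n$ come from a reflectionless Jacobi matrix with spectrum $\fe$, periodic or not. Indeed, in that case $a_n^2=C^2\theta_{n-1}\theta_{n+1}/\theta_n^2$, for certain theta function values with $\ln|\theta_n|$ bounded \cite[Chapter 9]{Te}. So the conclusions of Theorem \ref{T1.1} hold for every diagonal perturbation of such a matrix that has finitely many spectral points outside $\fe$.

Here is an informal explanation of the number $g$. The Hankel determinants $D_n$ of the spectral measure of a Schr\"odinger operator are all equal to $1$. On the other hand, once exponential factors are removed, each band can lower $D_n$ by at most a factor $n^{-1/4}$, while each embedded eigenvalue raises it by slightly more than $n^{1/4}$. So there must be fewer eigenvalues than bands.

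The paper is organized as follows. In Sect.\ 2 and 3, we show that $D_n$ is comparable to a product of one-band determinants (Lemma \ref{L3.1}). This is the main step. The change of variables and the decoupling of bands that it uses have models in random matrix theory \cite{Sh1,Sh2,BG}, where the weights are analytic; we have to treat all measures of the Szeg\H o class, singular parts included. Sect.\ 4 deals with a single band, following \cite{DK} in its use of Verblunsky coefficients. Theorem \ref{T1.3} is proved in Sect.\ 5. Sect.\ 6 and 7 prove Theorem \ref{T1.2}. As in \cite{Rem}, we use an alternating perturbation, oscillation theory, and Levinson's Theorem.

\section{Hankel determinants}
Let $\rho$ be the equilibrium measure of $\fe$, and let
\[
G(z)=\int\ln|z-x|\,d\rho(x)-\ln C
\]
be the Green function, so $G=0$ on $\fe$ and $G>0$ elsewhere. Recall that $\rho$ has the density $\rho'(x)=\pi^{-1}|q(x)|\prod_e|x-e|^{-1/2}$ on $\fe$, where $e$ runs through the band edges and $q$ is a polynomial with no zeros on $\fe$. The letter $c$ will denote positive constants that do not depend on $n$.

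Let $d\mu=w\,dx+d\mu_s$ be a finite measure with compact, infinite support. Write $P_k$ and $p_k$ for its monic and its orthonormal polynomials. By Heine's formula, its Hankel determinants are
\begin{equation}\label{heine}
D_n(\mu)=\prod_{k=0}^{n-1}\|P_k\|^2=\frac1{n!}\int\prod_{i<j}(x_i-x_j)^2\,d\mu(x_1)\cdots d\mu(x_n).
\end{equation}
If $\mu$ is the spectral measure of $J$, then $\|P_k\|=a_1\cdots a_k$. Put
\[
S(\mu)=\int\ln(2\pi w)\,d\rho .
\]
We will use Widom's theorem, in the following form \cite{Wid}, \cite[Sect.\ 4]{CSZ}.

\smallskip\noindent
(W) \textit{Suppose that the support of $\mu$ is the union of $\fe$ and a finite set. Then $S(\mu)>-\infty$ if and only if $\limsup\|P_n\|/C^n>0$, and in this case $\|P_n\|/C^n$ is bounded and bounded away from zero.}
\smallskip

We say that $\mu$ is of \textit{Szeg\H o class} on $\fe$ if its support is exactly $\fe$ and $S(\mu)>-\infty$. For such measures, define
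\[
\Lambda_n(\mu)=\ln D_n(\mu)-n^2\ln C-nS(\mu).
\]
This does not change if $\mu$ is multiplied by a constant.

After normalization, the integrand in \eqref{heine} is a probability distribution for $n$ points $x_1,\dots,x_n$. We call it the $n$ point ensemble of $\mu$, and we put
\[
X=\sum_{i=1}^n\delta_{x_i}-n\rho,\qquad \widehat X(z)=\int\frac{dX(x)}{z-x}.
\]

\begin{Lemma}\label{L2.1}
If $\mu$ is of Szeg\H o class on $\fe$, then $\E|\widehat X(z)|^2$ is bounded uniformly in $n$ and locally uniformly in $z\in\mathbb C\setminus\fe$.
\end{Lemma}
\begin{proof}
The ensemble is determinantal, with kernel $K_n(x,y)=\sum_{k<n}p_k(x)p_k(y)$. So the variance of $\sum f(x_i)$ equals
\[
\frac12\iint|f(x)-f(y)|^2K_n(x,y)^2\,d\mu(x)\,d\mu(y).
\]
By the Christoffel-Darboux formula, $\iint(x-y)^2K_n^2\,d\mu\,d\mu=2a_n^2\le c$. Thus the variance of $\widehat X(z)$ is at most $c\operatorname{dist}(z,\fe)^{-4}$, and it remains to bound the mean.

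Let $z$ vary over a compact subset of $\mathbb C\setminus\fe$. The function $\ln|p_k|-kG$ is subharmonic on the domain $\Omega=(\mathbb C\cup\{\infty\})\setminus\fe$, and harmonic measure at $z$ is at most $c\rho$. Hence
\[
\ln|p_k(z)|-kG(z)\le c\int\ln^+|p_k|\,d\rho\le c\int\left(\frac{p_k^2w}{\rho'}+\ln^+\frac{\rho'}{w}\right)d\rho\le c,
\]
uniformly in $k$. Next, we have the identity
\[
\E\prod_{i=1}^n|z-x_i|^2=\|P_n\|^2\sum_{k=0}^n|p_k(z)|^2 .
\]
To see this, write the Vandermonde determinant of $x_1,\dots,x_n,z$ in terms of $P_0,\dots,P_n$ and expand it along the row that contains $z$. By (W) and the bound on $p_k$, the right-hand side is at most $cC^{2n}e^{2nG(z)}$. Jensen's inequality now gives
\[
h_n(z):=\E\int\ln|z-x|\,dX(x)\le c .
\]
Since $X$ has total mass zero, $h_n$ is harmonic on $\Omega$ and $h_n(\infty)=0$. The upper bound extends to a neighborhood of $\infty$ by the maximum principle. So Harnack's inequality shows that the $h_n$ are locally uniformly bounded, and then so are the derivatives $2\partial_zh_n=\E\widehat X(z)$.
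\end{proof}

By Cauchy's formula, applied on fixed contours around the bands, it follows that
\begin{equation}\label{fluct}
\E\left|\int f\,dX\right|^2\le c,\qquad \E\left|\iint F\,dX\,dX\right|\le c
\end{equation}
for real analytic functions $f$ on $\fe$ and $F$ on $\fe\times\fe$, with $c$ depending on $f$ and $F$.

\section{Separating the bands}
Let $\omega_l=\rho(I_l)$, and let $\rho_0$ be the equilibrium measure of $[-2,2]$. Define $\psi:\fe\to[-2,2]$ by
\[
\psi(x)=2\cos\vartheta(x),\qquad \vartheta(x)=\frac{\pi}{\omega_l}\,\rho(I_l\cap[x,\infty))\qquad(x\in I_l).
\]
Then $\psi$ maps $\rho|_{I_l}$ to $\omega_l\rho_0$. Near an edge $e$, either $\vartheta$ or $\pi-\vartheta$ is $|x-e|^{1/2}$ times a nonvanishing analytic function. Therefore $\psi$ is real analytic on each closed band, with $\psi'>0$.

Let $\mu$ be of Szeg\H o class on $\fe$, and let $\nu_l$ be the image of the measure $\psi'\,d\mu|_{I_l}$ under $\psi$. The density of $\nu_l$ at $\psi(x)$ is $w(x)$. So $\nu_l$ is of Szeg\H o class on $[-2,2]$, and
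\begin{equation}\label{sumS}
S(\mu)=\sum_{l=0}^g\omega_lS(\nu_l).
\end{equation}
The point masses and the singular continuous part of $\mu|_{I_l}$ correspond to those of $\nu_l$. Our aim is the following formula, in which $S(\nu_l)$ and $\Lambda_m(\nu_l)$ refer to the set $[-2,2]$.

\begin{Lemma}\label{L3.1}
For every measure $\mu$ of Szeg\H o class on $\fe$,
\[
\Lambda_n(\mu)=\sum_{l=0}^g\Lambda_{[n\omega_l]}(\nu_l)+O(1).
\]
\end{Lemma}
\begin{proof}
Define
\[
F(x,y)=-\ln C+\begin{cases}\ln\dfrac{x-y}{\psi(x)-\psi(y)}&\text{if $x,y$ lie in the same band,}\\[2mm]
\ln|x-y|&\text{otherwise.}\end{cases}
\]
This is a symmetric, real analytic function on $\fe\times\fe$, with $F(x,x)=-\ln C-\ln\psi'(x)$. The logarithmic potential of $\rho$ equals $\ln C$ on $\fe$, and that of $\rho_0$ vanishes on $[-2,2]$. Hence $\int F(x,y)\,d\rho(y)=0$ for all $x\in\fe$, and so
\[
\mathcal Q:=\sum_{i,j=1}^nF(x_i,x_j)=\iint F\,dX\,dX .
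\]
Writing $i\sim j$ if $x_i$ and $x_j$ lie in the same band, we have
\begin{equation}\label{split}
\prod_{i<j}(x_i-x_j)^2=C^{n^2}e^{\mathcal Q}\prod_{i<j,\;i\sim j}(\psi(x_i)-\psi(x_j))^2\prod_i\psi'(x_i).
\end{equation}
Insert this into \eqref{heine}, and sort the configurations by the numbers $\mathbf n=(n_0,\dots,n_g)$ of points in the bands. This gives
\begin{equation}\label{exact}
D_n(\mu)=C^{n^2}\sum_{n_0+\dots+n_g=n}\E_{\mathbf n}\bigl(e^{\mathcal Q}\bigr)\prod_lD_{n_l}(\nu_l).
\end{equation}
Under $\E_{\mathbf n}$, the bands are independent, and the images under $\psi$ of the points in $I_l$ form the $n_l$ point ensemble of $\nu_l$.

For a lower bound, keep one term with $|n_l-n\omega_l|\le1$ for all $l$. The image of $X|_{I_l}$ under $\psi$ is $X_l+(n_l-n\omega_l)\rho_0$, where $X_l$ is the measure $X$ for the ensemble of $\nu_l$. In these variables, $F$ becomes a finite collection of analytic functions on $[-2,2]^2$. So Lemma \ref{L2.1}, applied to the $\nu_l$, together with Cauchy's formula and the Cauchy-Schwarz inequality, gives $\E_{\mathbf n}|\mathcal Q|\le c$. By Jensen's inequality, $\E_{\mathbf n}e^{\mathcal Q}\ge e^{-c}$.

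For an upper bound, use the ensemble of $\mu$ itself. The indicator function of a band is analytic on $\fe$. So by \eqref{fluct}, there is a constant $L$ such that the event
\[
|\mathcal Q|\le L,\qquad |n_l-n\omega_l|\le L\quad(l=0,\dots,g)
\]
has probability at least $1/2$ for all $n$. Integrating \eqref{split} over this event only, we obtain
\[
\frac12D_n(\mu)\le e^LC^{n^2}\sum_{|n_l-n\omega_l|\le L}\ \prod_lD_{n_l}(\nu_l).
\]

By (W), a bounded change of $m$ changes $D_m(\nu_l)$ by a bounded factor. The two bounds therefore show that
\[
\ln D_n(\mu)=n^2\ln C+\sum_l\ln D_{[n\omega_l]}(\nu_l)+O(1).
\]
The claim now follows from \eqref{sumS}.
\end{proof}

\section{A single band}
Let $\nu$ be of Szeg\H o class on $[-2,2]$, normalized to have mass $1$. Let $d\tau=\tau'\,d\theta/2\pi+d\tau_s$ be the even measure on the unit circle whose image under $e^{i\theta}\mapsto2\cos\theta$ is $\nu$. Its orthonormal polynomials obey
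\[
\varphi_{j+1}=\frac{z\varphi_j-\alpha_j\varphi_j^*}{(1-\alpha_j^2)^{1/2}},\qquad
\varphi_{j+1}^*=\frac{\varphi_j^*-\alpha_jz\varphi_j}{(1-\alpha_j^2)^{1/2}},
\]
with Verblunsky coefficients $\alpha_j\in(-1,1)$. We need two classical facts \cite{Sim}. Szeg\H o's theorem says that
\[
\prod_{j\ge0}(1-\alpha_j^2)=\exp\int\ln\tau'\,\frac{d\theta}{2\pi}=\frac12e^{S(\nu)} .
\]
In particular, $\alpha\in\ell_2$. The Geronimus relation (see also \cite[Sect.\ 2]{DK}) says that the Jacobi parameters of $\nu$ satisfy $a_{k+1}^2=(1-\alpha_{2k-1})(1-\alpha_{2k}^2)(1+\alpha_{2k+1})$, with $\alpha_{-1}=-1$. Together, they give
\begin{equation}\label{norm}
\ln\|P_k\|^2-S(\nu)=R_{2k}-\ln(1-\alpha_{2k-1}),\qquad R_n:=-\sum_{j\ge n}\ln(1-\alpha_j^2),
\end{equation}
for $k\ge1$. Now put
\[
\beta_j=\begin{cases}\alpha_j&j\text{ even,}\\ \alpha_j+1/j&j\text{ odd,}\end{cases}\qquad\qquad B_n=\sum_{j=1}^{n-1}j\beta_j^2 .
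\]
The next lemma is a determinant version of the estimates in \cite[Sect.\ 4]{DK}.

\begin{Lemma}\label{L4.1}
$\Lambda_m(\nu)=o(m)$, and $\Lambda_m(\nu)\ge\frac12B_{2m}-\frac14\ln m-c$.
\end{Lemma}
\begin{proof}
Up to a constant, $\Lambda_m(\nu)$ is the sum of \eqref{norm} over $1\le k<m$. The terms tend to zero, which proves the first claim. They are also bounded below by $\alpha_{2k-1}+\sum_{j\ge2k}\alpha_j^2$. For $j<2m$, the term $\alpha_j^2$ occurs $[j/2]$ times in the resulting sum. Since $\alpha\in\ell_2$, we get
\[
\Lambda_m(\nu)\ge\sum_{j<2m}\frac j2\,\alpha_j^2+\sum_{j<2m,\ j\text{ odd}}\alpha_j-c
=\frac12B_{2m}-\sum_{j<2m,\ j\text{ odd}}\frac1{2j}-c .
\]
The last sum is $\frac14\ln m+O(1)$.
\end{proof}

Next, we show that decaying solutions force $B_n$ to be large. The argument uses the almost orthogonality idea of Kiselev, Last, and Simon \cite{KLS}; compare also \cite[Theorem 10.12.7]{Sim}.

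\begin{Lemma}\label{L4.2}
Let $z_1,\dots,z_N$ be distinct points of the closed upper unit semicircle. There is a constant $c$ with the following property. If $n\ge2$, $0<s\le2$, and $|\varphi_n(z_i)|^2\le n^{-s}$ for all $i$, then
\[
B_n\ge\frac{Ns^2}{2}\ln n-c .
\]
\end{Lemma}
\begin{proof}
For $|z|=1$, the numbers $\zeta_j=\zeta_j(z)=z\varphi_j(z)/\varphi_j^*(z)$ have modulus $1$. The recursion gives
\[
\zeta_{j+1}=z\,\frac{\zeta_j-\alpha_j}{1-\alpha_j\zeta_j}=z\zeta_j+O(|\alpha_j|),\qquad
\ln|\varphi_n(z)|=-\sum_{j<n}\alpha_j\re\zeta_j+O(1).
\]
Observe that if $|\xi_j|=|\lambda|=1$, $\lambda\ne1$, and $\xi_{j+1}=\lambda\xi_j+O(|\alpha_j|)$, then
\begin{equation}\label{osc}
\sum_{j=1}^{n-1}\frac{\xi_j}{j}=\frac1{\lambda-1}\sum_{j=1}^{n-1}\frac{\xi_{j+1}-\xi_j+O(|\alpha_j|)}{j}=O(1).
\end{equation}

If $z\ne\pm1$, then \eqref{osc} applies to $\zeta_j$, $(-1)^j\zeta_j$, and $\zeta_j^2$. It follows that
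\[
\sum_{j=1}^{n-1}\beta_j\re\zeta_j=-\ln|\varphi_n(z)|+O(1),\qquad
\sum_{j=1}^{n-1}\frac{(\re\zeta_j)^2}{j}=\frac12\ln n+O(1).
\]
If $z=\pm1$, then $\zeta_j=z^{j+1}$, and we have instead
\[
\sum_{j=1}^{n-1}\beta_j\re\zeta_j=-\ln|\varphi_n(z)|+\frac12\ln n+O(1),\qquad
\sum_{j=1}^{n-1}\frac{(\re\zeta_j)^2}{j}=\ln n+O(1).
\]
For $i\ne k$, neither $z_iz_k$ nor $z_i\overline{z}_k$ equals $1$. So \eqref{osc} also shows that the sums $\sum_j\re\zeta_j(z_i)\re\zeta_j(z_k)/j$ are bounded.

Put $f_j=\sum_i\re\zeta_j(z_i)$, and sum the inequality $j\beta_j^2\ge2s\beta_jf_j-s^2f_j^2/j$ over $1\le j<n$. Up to errors that are bounded uniformly in $n$ and $s$, each $z_i\ne\pm1$ contributes at least $(s^2-s^2/2)\ln n$ to the right-hand side. Each $z_i=\pm1$ contributes at least $(s^2+s-s^2)\ln n\ge(s^2/2)\ln n$.
\end{proof}

The last lemma of this section is contained in a theorem of Damanik \cite{Dam}, who adapted a method of Kiselev \cite{Kis}, combined with \cite[Theorem 10.12.7]{Sim}. We give a short direct proof.

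\begin{Lemma}\label{L4.3}
If $B_n=O(\ln n)$, then the singular part of $\nu$ is supported by a finite set.
\end{Lemma}
\begin{proof}
The hypothesis gives $\sum_{j=n}^{2n-1}\alpha_j^2=O(n^{-1}\ln n)$, and hence $R_n=O(n^{-1}\ln n)$. Since $\varphi_n^*$ has no zeros in the closed disk,
\[
\int\ln|\varphi_n|^2\,\frac{d\theta}{2\pi}=\ln|\varphi_n^*(0)|^2=-\sum_{j<n}\ln(1-\alpha_j^2).
\]
So by Szeg\H o's theorem, $\ln(|\varphi_n|^2\tau')$ has mean value $-R_n$. Jensen's inequality yields
\[
\int|\varphi_n|^2\,d\tau_s=1-\int|\varphi_n|^2\tau'\,\frac{d\theta}{2\pi}\le1-e^{-R_n}\le R_n .
\]
Therefore $\sum_k2^{k/2}|\varphi_{2^k}|^2$ is integrable with respect to $\tau_s$. Thus $\tau_s$ is supported by the set of those $z$ for which $|\varphi_n(z)|^2\le n^{-1/2}$ for all large $n$ of the form $2^k$. By Lemma \ref{L4.2}, with $s=1/2$, this set has at most $8\sup_{n\ge2}B_n/\ln n$ points on the closed upper semicircle. Since $\tau$ is even, this proves the lemma.
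\end{proof}

\section{Counting embedded eigenvalues}
We now prove Theorem \ref{T1.3}. Let $\mu$ be the spectral measure of $J$. By \eqref{heine} and \eqref{hyp},
\begin{equation}\label{known}
\ln D_n(\mu)=n^2\ln C+(\kappa-\ln C)n+r_{n-1}-\kappa .
\end{equation}

The averages of $\ln(a_1\cdots a_k/C^k)$ have a finite limit, so $\limsup\|P_k\|/C^k>0$. On the other hand, $\limsup\|P_k\|^{1/k}$ never exceeds the capacity of the support of $\mu$. Finite sets do not affect capacity, and a proper closed subset of $\fe$ has capacity less than $C$. Hence the support contains $\fe$. By (W), the restriction $\mu|_\fe$ is of Szeg\H o class. In particular, $\sigma_{ac}(J)=\fe$.

Next, we remove the finite set $\mathcal D=\sigma(J)\setminus\fe$. For $Y\subset\mathcal D$, let $d\mu_Y=\prod_{z\in Y}(x-z)^2\,d\mu|_\fe$. This is a measure of Szeg\H o class, with
\[
S(\mu_Y)=S_Y+2|Y|\ln C,\qquad S_Y:=S(\mu|_\fe)+2\sum_{z\in Y}G(z).
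\]
In \eqref{heine}, each point of $\mathcal D$ can be occupied at most once. Therefore
\[
D_n(\mu)=\sum_{Y\subset\mathcal D}c_YD_{n-|Y|}(\mu_Y)
\]
for large $n$, with constants $c_Y>0$. Here
\[
\ln D_{n-|Y|}(\mu_Y)=n^2\ln C+nS_Y+\Lambda_{n-|Y|}(\mu_Y)+O(1),
\]
and $\Lambda_n(\mu_Y)=o(n)$ by Lemmas \ref{L3.1} and \ref{L4.1}. Since $G>0$ on $\mathcal D$, the term $Y=\mathcal D$ is exponentially larger than the others. Comparison with \eqref{known} shows first that $S_{\mathcal D}=\kappa-\ln C$, and then that
\[
\Lambda_n(\mu_{\mathcal D})\le A\ln n+O(1).
\]

Let $\nu_0,\dots,\nu_g$ be the measures associated with $\mu_{\mathcal D}$ as in Sect.\ 3, and let $B_n^{(l)}$ be the corresponding sums from Sect.\ 4. Apply Lemmas \ref{L3.1} and \ref{L4.1} with $Ln$ in place of $n$, where $L\ge1/\min\omega_l$ is a fixed integer. Since $B_n^{(l)}$ increases with $n$, we obtain the main estimate
\begin{equation}\label{budget}
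\sum_{l=0}^gB_n^{(l)}\le\frac{g+1+4A}{2}\,\ln n+c .
\end{equation}
By Lemma \ref{L4.3}, no $\nu_l$ has a singular continuous part. Hence $\sigma_{sc}(J)=\emptyset$.

Suppose now that $J$ has $N\ge1$ eigenvalues in $\fe$. Each of them gives a point mass of some $\nu_l$, and thus a point mass $z$, on the closed upper semicircle, of the corresponding measure on the circle. By Bessel's inequality, the polynomials of that measure satisfy $\sum_n|\varphi_n(z)|^2<\infty$. Add up these $N$ convergent series. Since $\sum1/n=\infty$, for every $t>0$ there are arbitrarily large $n$ such that, for all $N$ point masses at once,
\[
|\varphi_n(z)|^2\le\frac{e^{-t}}{n}=n^{-s},\qquad s=1+\frac t{\ln n}\le2 .
\]
For these $n$, Lemma \ref{L4.2} gives
\[
\sum_{l=0}^gB_n^{(l)}\ge\frac N2\ln n+Nt-c,
\]
with $c$ independent of $t$. If $N\ge g+1+4A$, this contradicts \eqref{budget} for large $t$. So $N<g+1+4A$.

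It remains to include $\ell_2$ solutions that do not satisfy the boundary condition. Suppose that $u_1,\dots,u_N$ are nontrivial real $\ell_2$ solutions at distinct energies $E_1,\dots,E_N\in\fe$. We will turn all of them into eigenfunctions by adding finitely many sites. Put $\gamma_i=E_i-b_1-a_1u_i(2)/u_i(1)\in\mathbb R\cup\{\infty\}$, and consider
\[
f(E)=\sum_{\gamma_i=\infty}\frac1{E-E_i}+\epsilon\sum_{\gamma_i\ne\infty}\left(\frac{c_i}{E-E_i+\epsilon}+\frac{L}{E-E_i-\epsilon}\right).
\]
The conditions $f(E_i)=\gamma_i$ form a linear system for the $c_i$, with matrix $1+O(\epsilon)$. If $L$ is large and then $\epsilon>0$ is small, its solution is positive. So $f(E)=a_0^2\langle\delta_0,(E-J')^{-1}\delta_0\rangle$ for some $a_0>0$ and some Jacobi matrix $J'$ on a finite set $\{-k,\dots,0\}$.

Let $\widetilde J$ be the Jacobi matrix obtained by joining $J'$ to $J$ with the entry $a_0$. Extend $u_i$ to the new sites by $a_0u_i(1)(E_i-J')^{-1}\delta_0$ if $u_i(1)\ne0$, and by a suitably normalized eigenvector of $J'$ if $u_i(1)=0$. This gives an eigenfunction of $\widetilde J$. Moreover, $\widetilde J$ is a finite rank perturbation of $J'\oplus J$, so $\sigma(\widetilde J)\setminus\fe$ is finite. It also satisfies \eqref{hyp}, with a new $\kappa$ but the same $A$. Hence $N<g+1+4A$, by what we have already shown. This proves Theorem \ref{T1.3}, and with it Theorem \ref{T1.1}.
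\hfill$\square$

\section{Alternating perturbations}
We turn to Theorem \ref{T1.2}; the Floquet and oscillation theory that we use can be found in \cite[Chapters 4 and 7]{Te}. Identify $p$-periodic potentials with vectors $v\in\mathbb R^p$, and let
\[
M(E,v)=\begin{pmatrix}E-v_p&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-v_1&-1\\1&0\end{pmatrix}.
\]
Put $M=M(E,V_0)$ and $\Delta(E)=\tr M$, so that $\fe=\Delta^{-1}([-2,2])$. Let $E_1,\dots,E_p$ be the zeros of $\Delta$; they are simple and lie in the interior of $\fe$. The polynomial
\[
Q_j(E)=-\frac{\partial}{\partial v_j}\tr M(E,v)\Big|_{v=V_0}
\]
is the characteristic polynomial of the periodic operator restricted to the sites $j+1,\dots,j+p-1$. It is monic of degree $p-1$, and its zeros interlace those of $\Delta$.

Call $V_0$ \textit{nondegenerate} if $Q_1,\dots,Q_p$ form a basis of the polynomials of degree less than $p$. If $V_0=\lambda v$ and $\lambda\to\infty$, then
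\begin{equation}\label{large}
\lambda^{-p}\Delta(\lambda E)\to\prod_k(E-v_k),\qquad \lambda^{1-p}Q_j(\lambda E)\to\prod_{k\ne j}(E-v_k).
\end{equation}
So the potentials of Theorem \ref{T1.2}(2) are nondegenerate, and the degenerate $V_0$ form a proper algebraic set. This is the exceptional set in Theorem \ref{T1.2}(1). For $p=2$, it consists of the constant potentials.

From now on, let $V_0$ be nondegenerate. The trace on $SL(2,\mathbb R)$ has critical points at $\pm1$, so $M=\pm1$ would force all $Q_j$ to vanish at $E$, which is impossible. Thus all $p-1$ gaps are open, and at every band edge, $M$ is similar to a nontrivial Jordan block.

For $x,y\in\mathbb R^p$, let
\[
T(\epsilon)=M(E,V_0+\epsilon x+\epsilon^2y)=M+\epsilon M_1+O(\epsilon^2).
\]
The trace of $T(-\epsilon)T(\epsilon)$ is even in $\epsilon$, and it is a monic polynomial of degree $2p$ in $E$. So we can define a polynomial $\eta=\eta_{x,y}$, of degree less than $2p$, by
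\begin{equation}\label{eta}
\tr T(-\epsilon)T(\epsilon)=\Delta(E)^2-2-\epsilon^2\eta(E)+O(\epsilon^4).
\end{equation}
Since $\tr M(E,v)^2=(\tr M(E,v))^2-2$, we have
\begin{equation}\label{etay}
\eta_{x,y}=\eta_{x,0}+2\Delta\sum_jy_jQ_j .
\end{equation}
We will see in Sect.\ 7 that $\eta(E_i)>1$ produces an $\ell_2$ solution, and that $\eta<1$ at the band edges keeps the discrete spectrum finite. The following lemma says that these two requirements are compatible.

\begin{Lemma}\label{L6.1}
There are $x,y\in\mathbb R^p$ such that $\eta<1$ at all band edges and $\eta(E_i)>1$ for at least one $i$. In the situation of Theorem \ref{T1.2}(2), we can achieve this for $p-1$ values of $i$.
\end{Lemma}
\begin{proof}
At $E=E_i$, we have $M^2=-1$, and hence
\begin{equation}\label{center}
T(-\epsilon)T(\epsilon)=-1+\epsilon W+O(\epsilon^2),\qquad W=MM_1-M_1M .
\end{equation}
The left-hand side has determinant $1$. Comparing with \eqref{eta}, we find that $\eta(E_i)=-\det W$. Also, $W$ anticommutes with $M$. So in a basis in which $M$ is the rotation by $\pi/2$, the matrix $W$ is symmetric with trace zero. Its eigenvalues are therefore $\pm h_i$, where $h_i=\eta(E_i)^{1/2}\ge0$ is its norm. Since $W$ is linear in $x$, the function $h_i=h_i(x)$ is a seminorm.

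For the standard basis vectors $e_j$, we have
\begin{equation}\label{site}
h_i(e_j)=|Q_j(E_i)| .
\end{equation}
To check this, take $x=e_j$, $y=0$, and permute the $2p$ factors in \eqref{eta} cyclically so that the period starts at site $j$. The product becomes $(M'-\epsilon M_1')(M'+\epsilon M_1')$, where $M_1'$ has rank one and trace $-Q_j$. Thus $\eta=\tr(M_1')^2=Q_j^2$.

We claim that there is an $x$ with
\begin{equation}\label{uneq}
\min_ih_i(x)<\max_ih_i(x)=1 .
\end{equation}
Otherwise, $|Q_j(E_i)|$ would be independent of $i$ for every $j$. By interlacing, the sign of $Q_j(E_i)$ is independent of $j$. So the $Q_j$ would all be proportional, contrary to nondegeneracy.

In the situation of Theorem \ref{T1.2}(2), we can do better. Label the zeros so that $E_i/\lambda\to v_i$. By \eqref{large}, $Q_j(E_i)/Q_j(E_j)\to\delta_{ij}$. Take $x=\sum_{j<p}t_je_j/|Q_j(E_j)|$, with $1/2\le t_j\le3/2$. By \eqref{site} and the triangle inequality, $h_i(x)=t_i+o(1)$ for $i<p$ and $h_p(x)=o(1)$, uniformly in $t$. For large $\lambda$, Brouwer's fixed point theorem then gives an $x$ with $h_1=\dots=h_{p-1}=1>h_p$.

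Fix an $x$ that satisfies \eqref{uneq}. By \eqref{etay} and nondegeneracy, we can choose $y$ so that $\eta$ is any prescribed polynomial of degree less than $2p$ with $\eta(E_i)=h_i^2$ for all $i$. We take
\[
\eta(E)=1-\sum_{i=1}^p(1-h_i^2)\prod_{k\ne i}\left(\frac{E-E_k}{E_i-E_k}\right)^2 .
\]
By \eqref{uneq}, $\eta<1$ at all real points other than the $E_i$, and in particular at the band edges. Finally, replace $(x,y)$ by $(tx,t^2y)$, with $t$ slightly larger than $1$. This multiplies $\eta$ by $t^2$. So we still have $\eta<1$ at the edges, and now $\eta(E_i)>1$ for all $i$ at which $h_i$ was equal to $1$.
\end{proof}

\section{Band centers and band edges}
Fix $x,y$ as in Lemma \ref{L6.1}, and let $\mathcal I=\{i:\eta(E_i)>1\}$. Put $\epsilon_m=(-1)^m/m$, and define
\begin{equation}\label{defV}
V((L+m-1)p+j)=V_0(j)+\epsilon_mx_j+\epsilon_m^2y_j\qquad(m\ge1,\ 1\le j\le p).
\end{equation}
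The integer $L$ and the first $Lp$ values of $V$ will be chosen at the end. Clearly, $V=V_0+O(1/n)$. For a solution $u$ of \eqref{se}, let $Y_m=(u(n+1),u(n))^t$, with $n=(L+m-1)p$. Then $Y_{m+1}=T(\epsilon_m)Y_m$.

\begin{Lemma}\label{L7.1}
If $i\in\mathcal I$, then \eqref{se} has a nontrivial real $\ell_2$ solution at $E=E_i$.
\end{Lemma}
\begin{proof}
By \eqref{center},
\[
Y_{2k+2}=-\left(1-\frac{W}{2k}+O(k^{-2})\right)Y_{2k},
\]
and $W$ has the eigenvalues $\pm h$, with $h=\eta(E_i)^{1/2}>1$. The discrete Levinson Theorem (\cite{BL}; see also \cite[Sect.\ 5]{Rem}) states that a system $Z_{k+1}=(1+k^{-1}\operatorname{diag}(-\gamma,\gamma)+\mathcal R_k)Z_k$, with $\gamma>0$ and $\mathcal R\in\ell_1$, has a solution $Z_k=k^{-\gamma}(e_1+o(1))$ for large $k$. After diagonalizing $W$, we obtain a nontrivial solution with $Y_m=O(m^{-h/2})$.
\end{proof}

\begin{Lemma}\label{L7.2}
The set $\sigma(H)\setminus\fe$ is finite.
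\end{Lemma}
\begin{proof}
Let $E$ be a band edge. We first find a real solution for which the line spanned by $Y_m$ converges to the eigenspace of $M$. Replacing $T$ by $-T$ affects neither this statement nor $\eta$. So we may assume, after a change of basis, that $M=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$.

The linear map $U\mapsto UM+MU$ has the single eigenvalue $2$, so it is invertible. Define $U$ and $U'$ by
\[
UM+MU=-M_1,\qquad U'M+MU'=UM .
\]
Since $\det T(\epsilon)=1$, we have $2\tr U=-\tr M^{-1}M_1=0$. Therefore
\[
\widetilde T(\epsilon):=e^{\epsilon U}T(\epsilon)e^{\epsilon U}=M+\epsilon^2K+O(\epsilon^3)
\]
has determinant $1$, and this gives $K_{11}+K_{22}=K_{21}$. Moreover, $\widetilde T(-\epsilon)\widetilde T(\epsilon)$ is similar to $T(-\epsilon)T(\epsilon)$. So by \eqref{eta},
\[
\eta(E)=-2\tr MK=-4K_{21}.
\]

Now substitute $Y_m=e^{\epsilon_mU}e^{(-1)^mm^{-2}U'}Z_m$. Since $\epsilon_m+\epsilon_{m+1}=(-1)^mm^{-2}+O(m^{-3})$, the first factor turns $T(\epsilon_m)$ into
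\[
M+m^{-2}K-(-1)^mm^{-2}UM+O(m^{-3}).
\]
The second factor removes the alternating term. Thus
\[
Z_{m+1}=\left(M+m^{-2}K+O(m^{-3})\right)Z_m .
\]
If $Z_m$ is a multiple of $(1,t_m/m)^t$, with $t_m$ in a fixed bounded set, then it follows that
\[
t_{m+1}=t_m+\frac1m\left(t_m-t_m^2-\frac{\eta(E)}4\right)+O(m^{-2}).
\]
Since $\eta(E)<1$, the expression in parentheses is positive at $t_m=1/2$. It is negative at some $t_m=t^*>1/2$. Hence the interval $[1/2,t^*]$ is mapped into itself for all large $m$. A solution $u$ that starts in this interval at a large $m$ has the property we wanted.

Let $u_0$ be the periodic or antiperiodic solution at energy $E$ for the potential $V_0$. Since $V-V_0\to0$, the angle between the lines spanned by $(u(n-1),u(n),u(n+1))$ and by the same triple for $u_0$ tends to zero. For large $n$, this has two consequences. If $u_0(n)u_0(n+1)\ne0$, then $u(n)u(n+1)$ has the same sign as this product. If $u_0(n)=0$, then $u_0(n-1)u_0(n+1)<0$, and the same inequality holds for $u$. So the numbers of sign changes of $u$ and $u_0$ on $\{1,\dots,n\}$ differ by $O(1)$.

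Let $H_n$ and $H_{0,n}$ be the restrictions to $\{1,\dots,n\}$ of the operators with potentials $V$ and $V_0$. By oscillation theory, the number of eigenvalues of $H_n$ above $E$ equals the number of sign changes of any nontrivial real solution, up to $O(1)$, and similarly for $H_{0,n}$. So the two eigenvalue counts differ by $O(1)$ at every band edge. Now $H_{0,n}$ is a direct summand of a perturbation, of rank at most four, of the periodic whole line operator, whose spectrum is $\fe$. Thus $H_{0,n}$ has $O(1)$ eigenvalues outside $\fe$, and then so does $H_n$. The operators $H_n\oplus E_1$ converge strongly to $H$, and the rank of the spectral projection of the open set $\mathbb R\setminus\fe$ cannot increase in the limit. This proves the lemma.
\end{proof}

It remains to make the solutions from Lemma \ref{L7.1} satisfy the boundary condition, for all $i\in\mathcal I$ simultaneously. Their initial vectors $Y_1^{(i)}$ do not depend on $L$ or on the first $Lp$ values of $V$. Let $L$ be a multiple of $4$, and put $V=V_0+\xi/L$ on the first $L$ periods, where $\xi\in\mathbb R^p$. We need
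\begin{equation}\label{match}
M(E_i,V_0+\xi/L)^Le_1\in\mathbb RY_1^{(i)}\qquad(i\in\mathcal I).
\end{equation}

By nondegeneracy, we can use the numbers $t_i=\frac12\sum_j\xi_jQ_j(E_i)$ as coordinates for $\xi$. The matrix $M(E_i,V_0+\xi/L)$ has trace $-2t_i/L+O(L^{-2})$. So it can be written as $\cos\vartheta+\mathcal J\sin\vartheta$, with
\[
\vartheta=\frac\pi2+\frac{t_i}L+O(L^{-2}),\qquad \mathcal J^2=-1,\qquad \mathcal J=M(E_i,V_0)+O(L^{-1}).
\]
Its $L$th power therefore converges to $\cos t_i+M(E_i,V_0)\sin t_i$, locally uniformly in $t$. In a basis in which $M(E_i,V_0)$ is the rotation by $\pi/2$, this limit is the rotation by $t_i$.

For $i\in\mathcal I$, let $t_i^0$ be the angle from the vector $e_1$ to $Y_1^{(i)}$, measured in this basis. For $i\notin\mathcal I$, fix $t_i=0$. On the cube $|t_i-t_i^0|\le1$ ($i\in\mathcal I$), the angle from $Y_1^{(i)}$ to the vector in \eqref{match} is a continuous function of $t$, and it equals $t_i-t_i^0+o(1)$, uniformly as $L\to\infty$. By Brouwer's theorem, for large $L$ there is a $t$ at which all these angles vanish. Then \eqref{match} holds, and the $E_i$ with $i\in\mathcal I$ are eigenvalues of $H$.

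Together with Lemmas \ref{L6.1} and \ref{L7.2}, this proves part (1) of Theorem \ref{T1.2}. In the situation of part (2), we have found $p-1=g$ embedded eigenvalues, and by Theorem \ref{T1.1} there are no others.
\hfill$\square$

\end{document}
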